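\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\R}{\mathbb R}

\begin{document}

\begin{center}
{\Large\sc Phase portraits of the symmetric Toda systems in arbitrary rank: Hessenberg subspaces and universality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chernyakov, Sharygin and Sorin identified the phase portrait of the full symmetric Toda system on split groups of rank $2$ with the Bruhat order, and this is now known in every rank. We ask which connections between singular points are realized inside the invariant subspaces of band or Hessenberg form. For every split group we show that these connections form a partial order exactly when the subspace comes from a Levi subalgebra. For band matrices they are universal. For any fixed choice of simple spectra, the existence of a connection is complete for the existential theory of the reals. When the spectrum varies, a single connection can appear and disappear according to any prescribed rational semialgebraic set of parameters in a cube.
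\end{abstract}

\tableofcontents

\section{Introduction}
The full symmetric Toda system is defined on every real semisimple Lie group. When the spectrum is regular, its singular points are enumerated by the Weyl group. By its \textit{phase portrait} we mean the relation that records which pairs of these points are joined by a trajectory. Chernyakov, Sharygin and Sorin showed that this relation is the Bruhat order for $SL(n,\R)$ \cite{CSS14} and for $Sp(4,\R)$ and $G_2$ \cite{CSS17}, and conjectured the same in general. Together with Talalaev they proved it for all split groups \cite{CSST}. Mart\'inez Torres and Tomei \cite{MT} showed that the flow is Morse--Smale for every real form; see also \cite{Fay,SV}.

The system has a family of invariant subspaces which interpolates between the tridiagonal Toda chain and the full system. They are formed by band matrices and, more generally, by Lax matrices of Hessenberg shape \cite{dMP,AB,MT,AT}. So there is a finer question: \textit{which singular points are joined by a trajectory of a given shape?} It asks when two opposite cells of a real Hessenberg variety meet. The closest results known to us describe the torus fixed points in the closure of a single cell \cite{CHL,HP}. They do not decide whether two cells meet, since transversality fails already in the tridiagonal case (see \cite{CK}).

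We prove three results on this question.
\begin{itemize}
\item For every split group and every Hessenberg shape, the connections generate an explicit suborder of the Bruhat order. They coincide with it if and only if the shape is that of a Levi subalgebra (Theorem~\ref{th:order}). The theorems of \cite{CSS17,CSST} correspond to the full shape.
\item Any system of real polynomial equations with integer coefficients can be encoded in one pair of singular points of the flow on band matrices. The encoding works for all simple spectra at once (Theorem~\ref{th:univ}).
\item The portrait on band matrices depends on the eigenvalues, even on generic ones, and every rational semialgebraic dependence on parameters in a cube occurs (Theorem~\ref{th:bif}).
\end{itemize}
The last two are the main results. They are universality theorems in the spirit of Mn\"ev \cite{Mn}; for Schubert conditions with respect to several flags compare \cite{BV}. The difficulty here is that only two opposite flags are available, so a configuration of points can be tested only on \textit{adjacent} members. We get past this by showing that such tests suffice to exchange two neighbours (Lemma~\ref{lem:swap}).

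The paper is arranged as follows. Section~2 recalls the Toda system and translates the question into linear algebra. Section~3 deals with arbitrary split groups, and Section~4 with band matrices. We end with some open questions.

\section{Preliminary facts}

\subsection{Toda system and Hessenberg subspaces}
The references for this subsection are \cite{Sy,dMP,MT}. Let $G=KAN$ be a connected split real semisimple linear group, with Borel subgroup $B\supset AN$, roots $\Delta\supset\Delta^+$ and Weyl group $W$. Choose root vectors with $E_\alpha-E_{-\alpha}\in\mathfrak k$. The Toda system is $\dot L=[M,L]$, where
\[
L=H+\sum_{\alpha\in\Delta^+}b_\alpha(E_\alpha+E_{-\alpha}),\quad H\in\mathfrak a,\qquad
M=\sum_{\alpha\in\Delta^+}b_\alpha(E_\alpha-E_{-\alpha}).
\]
Fix $\Lambda\in\mathfrak a$ with $\alpha(\Lambda)<0$ for all $\alpha\in\Delta^+$. The solution through $\Ad(k^{-1})\Lambda$, $k\in K$, is $\Ad(k(t)^{-1})\Lambda$, where $k(t)$ is the $K$-factor of $e^{t\Lambda}k$. The singular points are $\Lambda_w=w^{-1}\Lambda$, $w\in W$.

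A set $\Phi\subset\Delta^+$ is a \textit{Hessenberg set} if, whenever it contains a sum of two positive roots, it contains both of them. Then $\mathfrak h_\Phi=\mathfrak b\oplus\bigoplus_{\alpha\in\Phi}\R E_{-\alpha}$ is $B$-stable, and
\[
X_\Phi=\{gB\in G/B\mid \Ad(g^{-1})\Lambda\in\mathfrak h_\Phi\}
\]
is closed and $A$-invariant. In particular, the equations $b_\alpha=0$, $\alpha\notin\Phi$, define an invariant subspace of the Toda system. We write $u\to_\Phi v$ if this subspace contains a trajectory, possibly constant, from $\Lambda_u$ to $\Lambda_v$. By the formula for the solution, this means that for some $x\in X_\Phi$
\begin{equation}\label{eq:lim}
\lim_{t\to-\infty}e^{t\Lambda}x=uB,\qquad \lim_{t\to+\infty}e^{t\Lambda}x=vB.
\end{equation}

For $SL(n,\R)$ we have $\Lambda=\diag(\lambda_1<\dots<\lambda_n)$ and $\Lambda_w=\diag(\lambda_{w(1)},\dots,\lambda_{w(n)})$; the trace plays no role, and we do not fix it. Hessenberg sets correspond to nondecreasing functions $h$ with $i\le h(i)\le n$, and the invariant subspace is given by $L_{ij}=0$ for $j>h(i)$. The function $h(i)=\min(i+b,n)$ gives the matrices of \textit{bandwidth} at most $b$.

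\subsection{Types of subspaces}\label{sec:types}
We denote coordinate subspaces by $\R^I$. For $0\ne x\in\R^n$ let $\lo x$ and $\hi x$ be the indices of the first and the last nonzero coordinate. For a subspace $V$ let $\lo V$ and $\hi V$ be the sets of values of these functions on $V\setminus0$. We call $(\lo V,\hi V)$ the \textit{type} of $V$. It carries the same information as the numbers
\begin{equation}\label{eq:type}
\dim V\cap\R^{[i,n]}=|\lo V\cap[i,n]|,\qquad \dim V\cap\R^{[1,i]}=|\hi V\cap[1,i]|.
\end{equation}
The limits of $e^{t\Lambda}V$ at $-\infty$ and $+\infty$ are $\R^{\lo V}$ and $\R^{\hi V}$. Hence \eqref{eq:lim} asks for a complete flag $V_1\subset\dots\subset V_n$ with
\begin{equation}\label{eq:flag}
\lo V_i=u([1,i]),\qquad \hi V_i=v([1,i]),\qquad \Lambda V_i\subset V_{h(i)}.
\end{equation}
We shall use two elementary properties of types.

\textit{Splitting.} Divide $[1,n]$ into consecutive blocks. If $\lo V$ and $\hi V$ have equally many elements in each block, then $V$ is the direct sum of its intersections with the blocks. Indeed, by \eqref{eq:type}, at each boundary the parts of $V$ lying on the two sides have total dimension $\dim V$. In particular, $\R^I$ is the only subspace of type $(I,I)$.

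\textit{Quotients.} Let $F\subset F'\subset\R^n$. For $0\neq x\in F'/F$ define $\lo x$ as the largest, and $\hi x$ as the smallest, value on the representatives of $x$. These are exactly the values that lie outside $\lo F$, respectively $\hi F$. Therefore the preimage of $X\subset F'/F$ has type $(\lo F\sqcup\lo X,\ \hi F\sqcup\hi X)$. If $F$ and $F'$ split along the blocks, so does $F'/F$. Then $\lo x$ is computed on the first nonzero component of $x$ and $\hi x$ on the last, and the splitting property holds in $F'/F$ too.

\subsection{Reduction to band matrices}
A \textit{flag system} in $\R^n$ is a set of conditions on an unknown chain $U_1\subset\dots\subset U_s$. It prescribes the types of all $U_i$, by nested pairs of sets of equal size, and some inclusions $\Lambda U_i\subset U_j$ with $i\le j$.

\begin{lem}\label{lem:band}
From a flag system in $\R^n$ one can compute in polynomial time $u,v\in S_{n^2}$ with the following property. For any $\lambda_1<\dots<\lambda_{n^2}$, there is a trajectory of bandwidth at most $n$ from $\Lambda_u$ to $\Lambda_v$ if and only if the system is solvable for $\diag(\lambda_1,\dots,\lambda_n)$.
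\end{lem}
\begin{proof}
We may assume that $U_1=0$, $U_s=\R^n$, and that $\Lambda U_s\subset U_s$ is among the inclusions. Let $u_0\in S_n$ list in turn the sets $\lo U_i\setminus\lo U_{i-1}$, each in increasing order. Let $v_0$ list the sets $\hi U_i\setminus\hi U_{i-1}$, each in decreasing order. Let $h(a)$ be the least $\dim U_j$ over the prescribed inclusions $\Lambda U_i\subset U_j$ with $\dim U_i\ge a$.

A flag satisfying \eqref{eq:flag} for $u_0,v_0,h$ contains a solution of the system. Conversely, refine a solution by adding generic vectors of $U_i$ to $U_{i-1}$, one at a time. Each vector contributes the smallest remaining value of $\lo$ and the largest remaining value of $\hi$. Thus the refined flag satisfies \eqref{eq:flag}.

Next we place the shape $h$ in a band, using the unit interval representation of Roberts \cite{Ro}. Put $q_1=0$. For $j\ge2$ let $i$ be the least index with $h(i)\ge j$, and put
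\[
q_j=\max(q_{j-1},\,q_{i-1}+1)+2^{-j},
\]
omitting the second entry if $i=1$. The $q_j$ increase, lie in $[0,n)$ and have distinct fractional parts. If $i<j$, then by induction both entries of the maximum are less than $q_i+1$, by at least $2^{1-j}$. It follows that for $l<j$ we have $j\le h(l)$ exactly when $q_j<q_l+1$. Let $p_j=n\lfloor q_j\rfloor+r_j$, where $r_j\in[1,n]$ is the rank of the fractional part of $q_j$. Then $1\le p_1<\dots<p_n\le n^2$, and for $l<j$ we have $j\le h(l)$ exactly when $p_j-p_l\le n$.

Set $u(p_j)=u_0(j)$ and $v(p_j)=v_0(j)$. On the other positions let $u=v$ take the values $n+1,\dots,n^2$. Suppose that $k^T\Lambda k$ lies on a trajectory from $\Lambda_u$ to $\Lambda_v$. Let $V_i$ be spanned by the first $i$ columns of $k$, and let $u(p)=v(p)=n^2$. By \eqref{eq:flag}, the last basis vector lies in $V_p$ and is orthogonal to $V_{p-1}$. So, up to sign, it is the $p$-th column of $k$. Removing it and repeating, we see that $k^T\Lambda k$ is the direct sum of a diagonal matrix and a matrix with spectrum $\lambda_1,\dots,\lambda_n$ in the rows and columns $p_1,\dots,p_n$. The flow respects such sums. The sum has bandwidth at most $n$ exactly when the second summand has shape $h$.
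\end{proof}

\section{Split groups of arbitrary rank}
Let $\le_\Phi$ be the order on $W$ generated by the steps $w<ws_\alpha$, where $\alpha\in\Phi$ and $w\alpha\in\Delta^+$. For $\Phi=\Delta^+$ it is the Bruhat order. For a set $J$ of simple roots, let $\Delta_J^+$ be the set of positive roots in its span.

\begin{theo}\label{th:order}
For every Hessenberg set $\Phi$, the transitive closure of $\to_\Phi$ is $\le_\Phi$. The two relations coincide if and only if $\Phi=\Delta^+_J$ for some $J$.
\end{theo}
The first assertion follows from the standard use of polytopes of torus orbits \cite{At,GS}; for type $A$ compare \cite{CHL,HP}. The new point is the ``only if'' part.

\begin{proof}
Embed $G/B$ in the projective space of a representation with regular highest weight $\mu$. For $x\in G/B$ let $\Pi(x)$ be the convex hull of the weights that occur in $x$. Each face of $\Pi(x)$ equals $\Pi(x')$ for a point $x'=\lim_{t\to\infty}e^{tZ}x$, $Z\in\mathfrak a$. Vertices correspond to the fixed points $wB$, and edges to one-dimensional $A$-orbits.

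The latter consist of the points $w\exp(cE_{-\alpha})B$ with $c\neq0$, $\alpha\in\Delta^+$, and join $wB$ with $ws_\alpha B$. Such a point lies in $X_\Phi$ exactly when $\alpha\in\Phi$, because $\Ad(\exp(-cE_{-\alpha}))\Lambda_w-\Lambda_w$ is a nonzero multiple of $E_{-\alpha}$. The vector $ws_\alpha\mu-w\mu$ is a negative multiple of $w\alpha$. So $\Lambda$, viewed as a linear function on weights, increases along this edge exactly when $w\alpha\in\Delta^+$. Thus every generating step of $\le_\Phi$ is a connection.

If $x\in X_\Phi$ satisfies \eqref{eq:lim}, then $u\mu$ and $v\mu$ are the minimum and the maximum of $\Lambda$ on $\Pi(x)$. Every vertex lies on an increasing edge path from the minimum to the maximum, and all edges come from roots in $\Phi$. This proves the first assertion.

If $\Phi=\Delta_J^+$, we are dealing with the full Toda system of a Levi subalgebra. It is Morse--Smale by \cite[Theorem 2]{MT}, and the connection relation of a Morse--Smale flow is transitive \cite{PdM}.

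Suppose now that $\Phi$ is not of this form, and let $J$ be the set of simple roots in $\Phi$. Every non-simple positive root is a sum of two positive roots, so $\Phi\subset\Delta_J^+$. Take $\gamma\in\Delta_J^+\setminus\Phi$ of minimal height. It is a sum of two independent roots from $\Phi$. Let $\Delta'$ consist of all roots in their span, and let $\delta_1,\delta_2$ be the simple roots of $\Delta'\cap\Delta^+$. The Hessenberg set $\Phi\cap\Delta'$ spans the plane, so it contains $\delta_1$ and $\delta_2$.

The Weyl group $W'=\langle s_1,s_2\rangle$ of $\Delta'$ is dihedral, of order $2m$ say. Let $w_k=s_2s_1s_2\cdots$ have $k$ factors. The positive roots of $\Delta'$ are $w_k^{-1}\delta_1$, $0\le k\le m-1$, and the two extreme ones are simple. Hence $\gamma=w_k^{-1}\delta_1$ with $1\le k\le m-2$. The two elements of length $k+1$ in $W'$ are $w_{k+1}$ and $s_1w_k=w_ks_\gamma$. Choose $z\in W$ that takes $\delta_1,\delta_2$ to simple roots of $\Delta$ \cite[VI, \S1.7, Proposition 24]{Bou}. Then $zw_k<_\Phi zw_{k+1}<_\Phi zw_{k+2}$.

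Assume that $x\in X_\Phi$ joins $zw_k$ to $zw_{k+2}$. The edges of an increasing path from the minimum to the maximum of $\Pi(x)$ are negative multiples of positive roots. Their sum lies in the span of the simple roots $z\delta_1,z\delta_2$, and hence so does each of them. Thus the path stays in $zW'$, and each step raises the length in $W'$ by an odd number. So the path has exactly two steps. Since $\gamma\notin\Phi$, it passes through $zw_{k+1}$. Therefore $\Pi(x)$ is a triangle. But then its third side is an increasing path with one step, a contradiction.
\end{proof}

\section{Band matrices}
In this section we show how far from an order the phase portrait can be. Recall that $\exists\R$ is the class of problems reducible in polynomial time to the existential theory of the reals. It contains NP, and the real solvability of systems of quadratic equations with integer coefficients is complete for it \cite{SS}.

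\begin{theo}\label{th:univ}
From a system of quadratic equations with integer coefficients one can compute in polynomial time a number $n$ and $u,v\in S_{n^2}$ with the following property. For every $\lambda_1<\dots<\lambda_{n^2}$, a trajectory of bandwidth at most $n$ from $\Lambda_u$ to $\Lambda_v$ exists if and only if the system has a real solution. Consequently, deciding whether two diagonal matrices are joined by a Toda trajectory of given bandwidth is $\exists\R$-hard for every choice of simple spectra. It is $\exists\R$-complete for rational spectra given in the input, already for $\lambda_i=i$.
\end{theo}

\begin{theo}\label{th:bif}
Let $S\subset(0,1)^d$ be a semialgebraic set defined over $\mathbb Q$. There are $n$, permutations $u,v\in S_{n^2}$, and eigenvalues $\lambda_1(s)<\dots<\lambda_{n^2}(s)$ depending affinely on $s\in(0,1)^d$, such that a trajectory of bandwidth at most $n$ from $\Lambda(s)_u$ to $\Lambda(s)_v$ exists if and only if $s\in S$. There are also $n,u,v$ for which such a trajectory exists on one nonempty open set of spectra and is absent on another.
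\end{theo}

We first encode sequences of nested subspaces in flag systems. Then we use these sequences to run programs on points of the projective line, and show that the programs can do arithmetic. All the constructions take polynomial time.

\subsection{Sequences of subspaces}
A \textit{relay} in $\R^m$ is a set of conditions on $r$ unknown chains of subspaces, called its stages. It prescribes the types of all members. For each $t<r$ it also requires one specified member of stage $t$ to lie in one specified member of stage $t+1$.

\begin{lem}\label{lem:relay}
For every relay there is a flag system in $\R^{mr}$ which, for every simple spectrum, is solvable if and only if the relay is.
\end{lem}
\begin{proof}
Divide $[1,mr]$ into $m$ consecutive blocks of size $r$. Introduce unknowns $0=F_0\subset\dots\subset F_r=\R^{mr}$ with $\Lambda F_t\subset F_{t+1}$. Let $\lo F_t$ consist of the first $t$ indices of every block, and $\hi F_t$ of the last $t$. Such a chain exists: in each block take the vectors $(f(\lambda_i))_i$, where $f$ is a polynomial of degree less than $t$.

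Every such chain splits along the blocks. So $\Gamma_t=F_t/F_{t-1}$ is a sum of $m$ lines, one for each block, and $\Lambda$ induces a diagonal map $\Gamma_t\to\Gamma_{t+1}$ for $t<r$. This map is invertible. Otherwise the part of $F_t$ in some block would be $\Lambda$-invariant, hence a coordinate subspace, whereas its sets $\lo$ and $\hi$ differ. We can therefore identify all $\Gamma_t$ with $\R^m$, line by line, so that the induced maps become the identity.

Now insert between $F_{t-1}$ and $F_t$ unknowns for the preimages of the members of stage $t$. By Section~\ref{sec:types}, prescribing the type of $X\subset\Gamma_t=\R^m$ amounts to prescribing the type of its preimage $\tilde X$. For $X\subset\Gamma_t$ and $Y\subset\Gamma_{t+1}$, the condition $X\subset Y$ is equivalent to $\Lambda\tilde X\subset\tilde Y$.
\end{proof}

A \textit{cyclic interval} in $[1,m]$ is an interval or its complement. The \textit{profile} of $R\subset\R^m$ is the function $J\mapsto\dim R\cap\R^J$ on cyclic intervals. Subspaces with a given profile form an open positroid variety, and the first half of the next proof is a form of its description by Richardson varieties \cite{KLS}.

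\begin{lem}\label{lem:zig}
Prescribe the profiles of $R_1,\dots,R_s\subset\R^m$, and for each $t<s$ one of the inclusions $R_t\subset R_{t+1}$, $R_t\supset R_{t+1}$. Assume that each consecutive pair is realizable separately. Then there is a relay, with the $R_t$ among its members and $R_s$ in its last stage, whose solutions give exactly such sequences.
\end{lem}
\begin{proof}
To a subspace $R$ attach the chain
\[
X_1\subset\dots\subset X_m=R\subset Y_1\subset\dots\subset Y_m,\qquad X_j=R\cap\R^{[1,j]},\quad Y_j=R+\R^{[1,j]}.
\]
By \eqref{eq:type}, the types of the $X_j$ record the numbers $\dim R\cap\R^{[i,j]}$. The types of the $Y_j$ record the numbers $\dim(R+\R^{[1,j]\cup[i,m]})$. So the types in the chain and the profile of $R$ determine each other.

Any chain with these types is the one attached to its middle member $R$. Indeed, the types force $X_j\subset\R^{[1,j]}\subset Y_j$, and the dimensions agree with those given by the type of $R$.

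We use one such stage for each $R_t$. The condition $R_t\subset R_{t+1}$ is allowed in a relay. For $R_t\supset R_{t+1}$ we put between the two stages a new one, $X\subset Y$, with the types of $R_{t+1}$ and $R_t$. We require $R_t\subset Y$ and $X\subset R_{t+1}$. By dimension, these are equalities.
\end{proof}

\subsection{Words on the projective line}
A \textit{word} is a finite sequence of points of $\R P^1$, called letters. A \textit{program} starts from the empty word and is a list of instructions of three kinds, each referring to fixed positions in the current word:
\begin{enumerate}
\item[(I1)] insert an arbitrary letter, or delete a letter;
\item[(I2)] require two adjacent letters to be equal, or to be different;
\item[(I3)] replace consecutive subwords $\alpha\,\beta\,\gamma$, with $\beta\gamma$ nonempty, by $g(\gamma)\,g(\beta)\,\alpha$, where $g\in PGL(2,\R)$ is arbitrary.
\end{enumerate}
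A \textit{run} is a choice of the inserted letters and of the maps $g$ for which all requirements hold.

\begin{lem}\label{lem:prog}
For every program there is a relay that is solvable if and only if the program has a run.
\end{lem}
\begin{proof}
\textit{States.} A state consists of one or two words whose letters occupy distinct \textit{sites} in $[1,m]$. Two words must lie in complementary cyclic intervals. Each word is read cyclically and must contain two different letters. The \textit{pattern} of the state records the sites of each word, and which cyclic neighbours in a word are equal.

Lift the letters to nonzero vectors, using a separate copy of $\R^2$ for each word. Let $R\subset\R^m$ be the space of linear relations among these vectors, with zero coefficients at empty sites. Then $\dim R\cap\R^J$ is the number of letters in $J$ minus the rank of their vectors. A cyclic interval meets each word in a cyclic subword, whose rank is read from the pattern. Thus the pattern determines the profile of $R$.

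Conversely, every $R$ with this profile comes from a state with this pattern. The complements of single sites show that $R$ is supported on the occupied sites. In the case of two words, the two complementary intervals show that $R$ is the sum of its parts supported on the two words. The part belonging to a word with sites $I$ has codimension $2$ in $\R^I$, and we take the images of the basis vectors in the quotient plane. Single sites show that these vectors are nonzero. The cyclic interval between two neighbours in a word contains all or none of the other word, so it shows whether these neighbours are proportional.

\textit{Moves.} A move inserts or deletes one letter, splits a single word into two complementary cyclic subwords, or merges two words into one. The relation spaces before and after a move are nested.

Conversely, suppose that two states have the patterns of a move, and that their relation spaces are nested in the same direction. Each word $w'$ of the state with the smaller space occupies the sites of a cyclic subword $w$ in the other state. All relations among the vectors of $w'$ hold in $w$, so a linear map of $\R^2$ takes $w'$ to $w$. It is invertible, since the pattern shows that $w$ has rank $2$. Hence the states differ by that move, up to a projective transformation of each word.

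By Lemma~\ref{lem:zig}, it remains to simulate the program by moves with patterns fixed in advance, allowing such transformations.

\textit{Simulation.} We write each letter $x$ of the program as $*\,x\,*$, where the stars are auxiliary letters. Two more auxiliary letters stay at the beginning, and two at the end, at all times. We choose a fresh site in the required gap whenever one is needed, and number all sites from left to right at the end. The patterns declare all neighbours different, except where stated.

For (I1) we insert two stars and then $x$ between them, or do the reverse. For (I2) we delete the two stars between the letters, record the requirement in the pattern, and insert two new stars.

For (I3) we split off $\beta\gamma$ together with its stars. We then carry the letters of $\beta$, from left to right, to the end of this second word. To carry a letter, we insert at the new place a letter declared equal to it, and delete the old one. This is a legitimate pattern, because the two are cyclic neighbours. In the same way we carry the letters of $\alpha$, from right to left, to the place just after the second word. Here the letter and its copy are neighbours in the first word. Finally we merge the two words.

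In any sequence of states with these patterns, normalize the first word so that its retained letters never change. The second word then returns transformed by some $g$, and we obtain a run. Conversely, take a run. Apart from the tested pairs and the copies, any two neighbours are separate letters of which at least one is a star. The run is known in advance, so we can choose the stars in turn, each outside a finite set, to make all such neighbours different.
\end{proof}

\subsection{Exchange of letters and arithmetic}
Instruction (I3) reorders letters only at the price of an unknown transformation. The key step is to remove this price.

\begin{lem}\label{lem:swap}
There is a list of instructions that can be run on any two adjacent letters $x\,a$, and every run of which replaces them by $a\,x$ and leaves the rest of the word unchanged.
\end{lem}
\begin{proof}
By (I1) and (I2) we can duplicate a letter. Let $\bar t$ be the reverse of a word $t$. Working from the outside in, we can insert $t\,\bar t$ for an arbitrary $t$ of given length. Working from the inside out, we can require a subword to have this form and delete it.

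\textit{Step 1.} We can perform
\begin{equation}\label{eq:fix}
z\,\alpha\,\beta\,z\,\gamma\ \longmapsto\ z\,g(\gamma)\,g(\beta)\,z\,\alpha,\qquad g\ \text{arbitrary with}\ g(z)=z.
\end{equation}
To do so, duplicate the first $z$ and apply (I3) to $(z\alpha)(\beta)(z\gamma)$. Then require the first two letters $z$, $g(z)$ to be equal, and delete one of them.

\textit{Step 2.} A \textit{translation at $z$} is a map $y\mapsto y+c$, $c\ne0$, in a coordinate where $z=\infty$. Its only fixed point is $z$, and translations at the same point commute. We claim that for a subword $z\,s$ we can perform
\begin{equation}\label{eq:tr}
z\,s\ \longmapsto\ z\,p(s),\qquad p\ \text{an arbitrary translation at}\ z.
\end{equation}
Append to $s$ an arbitrary letter $e$ twice, and regard the first copy as part of $s$. Form $z\,t\,\bar t\,z\,s$, where $t$ is an arbitrary word of the same length as $s$. Two applications of \eqref{eq:fix} give
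\[
z\,t\,\bar t\,z\,s\ \longmapsto\ z\,f(s)\,f(\bar t)\,z\,t\ \longmapsto\ z\,g(t)\,gf(\bar t)\,z\,f(s).
\]
Delete the second $z$ and cancel $gf(\bar t)$ against $f(s)$. This requires $gf(t)=f(s)$ and leaves $z\,p(s)$, where $p=gf^{-1}g^{-1}f$. A commutator in the stabilizer of $z$, which is the affine group, is a translation or the identity, and every translation occurs. Finally require $p(e)\ne e$, which excludes the identity, and delete these two letters.

\textit{Step 3.} From $x\,a$ form $x\,a\,w\,b\,b\,w\,w\,a$ with arbitrary $w$ and $b$. Apply \eqref{eq:tr} to the first four letters, with a translation $p$ at $x$. Then apply it to the letters in positions $3$ to $6$, with a translation $q$ at $p(w)$. We obtain
\[
x\quad p(a)\quad p(w)\quad qp(b)\quad q(b)\quad q(w)\quad w\quad a.
\]
Require $q(w)=w$. The only fixed point of $q$ is $p(w)$, so $p(w)=w$, and hence $w=x$. Thus $p$ and $q$ commute. Delete $p(w)$ and require $p(a)=qp(b)$, which now means $q(b)=a$. Deleting everything except $q(b)\,q(w)$, we are left with $a\,x$. A run always exists: take $w=x$, any $p$ and $q$, and $b=q^{-1}(a)$.
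\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:univ}]
By Lemma~\ref{lem:swap}, a program can put a copy of any letter in any place. So it can require any two letters to be equal or different. It can also require any two quadruples to be projectively equivalent, by applying (I3) with empty $\alpha,\gamma$ to a copy of one of them and comparing the result with the other.

The rest is arithmetic in the manner of von Staudt. Insert three different letters and call them $\infty,0,1$. For letters other than $\infty$,
\[
(\infty,0,1,x)\sim(\infty,a,b,c)\quad\Longleftrightarrow\quad a\ne b\ \text{ and }\ c=a+(b-a)x.
\]
This gives the relations $c=bx$, for $b\neq0$, and $c=1-x$. A positive letter is a nonzero square. For positive $x,y$, the equality $z=x+y$ holds exactly when $x=z\theta$ and $y=z(1-\theta)$ for some $\theta$. So a program can add and multiply positive numbers, and can build positive integers by doubling.

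In the given system, write each unknown as a difference of two positive unknowns. Move the negative terms to the other side and add $1$ to both sides. The resulting system is checked by a program of polynomial length. Lemmas~\ref{lem:prog}, \ref{lem:relay} and \ref{lem:band} turn this program into the required $n,u,v$.

For membership in $\exists\R$, let $\dot u,\dot v$ be the permutation matrices. Conditions \eqref{eq:flag} for bandwidth $b$ say that
\[
g=t_-\dot u\,t_1=t_2\dot v\,t_3,\qquad \Lambda g=gY,\qquad Y_{ij}=0\ \text{ for } i>j+b
\]
for some matrices $g,Y$, an invertible lower triangular $t_-$, and invertible upper triangular $t_1,t_2,t_3$. This is an existential formula of polynomial size.
\end{proof}

\subsection{Dependence on the eigenvalues}
So far the eigenvalues have played no part. We now let a program compare its output with them.

\begin{lem}\label{lem:read}
Suppose that every run of a program ends with a word made of $k$ quadruples $a_jb_jc_jd_j\sim(\infty,1-y_j,1,0)$, where $y_j>1$. Then there is a flag system, with $k$ distinguished blocks of four consecutive eigenvalues, that is solvable if and only if for some run and all $j$ the equation
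\begin{equation}\label{eq:quad}
(\tau-\mu_1)(\tau+\mu_4-\mu_2-\mu_3)=(y_j-1)(\tau-\mu_2)(\mu_3-\tau)
\end{equation}
has a real root $\tau$. Here $\mu_1<\dots<\mu_4$ are the eigenvalues in the $j$-th distinguished block.
\end{lem}
\begin{proof}
\textit{Construction.} Simulate the program as in Lemma~\ref{lem:prog}, and at the end delete the stars inside each quadruple. This gives a relay with $r$ stages. Its last stage contains the relation space $R$ of the final state, whose set of sites we call $I$. We denote a letter and its site by the same symbol.

Carry out the construction of Lemma~\ref{lem:relay} with $r+3$ stages. For each $j$ insert an additional block $Z_j=\R^4$ between the blocks of the sites $b_j$ and $c_j$. Prescribe the types of the $F_t$ so that $F_t\cap Z_j$ is zero for $t\le r$, is a plane $P_j$ of type $(\{1,2\},\{3,4\})$ for $t=r+1$, and is $Z_j$ afterwards. The chain still splits, and
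\[
\Gamma_r=\R^m,\quad \Gamma_{r+1}=\R^m\oplus\bigoplus_jP_j,\quad \Gamma_{r+2}=\R^m\oplus\bigoplus_jZ_j/P_j,\quad \Gamma_{r+3}=\R^m.
\]
The operator $\Lambda$ induces the identity on $\R^m$ and maps $D_j\colon P_j\to Z_j/P_j$.

On each of the planes $P_j$ and $Z_j/P_j$, both $\lo$ and $\hi$ take two values. We denote the smaller value by $j'$ and the larger by $j''$, and treat them as new sites with $b_j<j'<j''<c_j$. The vectors with $\hi=j'$ span a line, and so do those with $\lo=j''$. In $P_j$ these lines are $\ell'=\{x_4=0\}$ and $\ell''=\{x_1=0\}$. In $Z_j/P_j$ they are spanned by the classes of $e_1$ and $e_4$. Let $I^+$ be $I$ together with the new sites.

Stages $r+1$ and $r+2$ are chains
\[
X_1\subset\dots\subset X_{2k}\subset T\subset Y,\qquad
\hat X_1\subset\dots\subset\hat X_{2k}\subset\hat T\subset\hat Y
\]
with the following types. The spaces $Y,\hat Y$ have type $(I^+,I^+)$. For $T$ and $\hat T$, the set $\lo$ is $I^+$ without its last two sites, and $\hi$ is $I^+$ without its first two. The successive $X_i$ add to $(\lo,\hi)$ the pairs
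\[
(b_1,1'),\ (1'',c_1),\ \dots,\ (b_k,k'),\ (k'',c_k).
\]
The $\hat X_i$ add the same pairs with $a_j,d_j$ in place of $b_j,c_j$. Stage $r+3$ is the coordinate subspace $O\subset\R^m$ of vectors vanishing at all $b_j$ and $c_j$. We require the induced maps to send $R$ into $T$, $T$ into $\hat T$, and $\hat X_{2k}$ into $O$.

\textit{Necessity.} By splitting, $Y=\R^I\oplus\bigoplus P_j$ and $\hat Y=\R^I\oplus\bigoplus Z_j/P_j$. The induced maps
\[
\R^I/R\to Y/T\to\hat Y/\hat T
\]
are isomorphisms, since the first two sites give a basis in each of these planes. Identify all three with the plane $\R^2$ of the letters. Fixing $j$ and dropping it from the notation, we get maps $\psi\colon P\to\R^2$ and $\hat\psi\colon Z/P\to\R^2$ with $\psi=\hat\psi D$.

Each $X_i$ contains a vector whose $(\lo,\hi)$ is the $i$-th pair. Indeed, a vector with the new value of $\lo$ is not in $X_{i-1}$, and $X_{i-1}$ contains all vectors of $X_i$ whose $\hi$ is less than the new value. The same holds for $\hat X_i$. These vectors are linear relations, and those in $\hat X_{2k}$ do not involve $b$ or $c$. Hence, as points of $\R P^1$,
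\begin{equation}\label{eq:four}
\psi(\ell')=b,\qquad \psi(\ell'')=c,\qquad \hat\psi(e_1)=a,\qquad \hat\psi(e_4)=d.
\end{equation}
In particular $\ell'\ne\ell''$, and $e_1,e_4$ form a basis of $Z/P$. So $P$ is spanned by the columns of a $4\times2$ matrix whose rows $1,4$ form the unit matrix and whose rows $2,3$ form an invertible matrix $Q$. The columns span $\ell'$ and $\ell''$. Subtracting vectors of $P$ to clear rows $2,3$, we find that in these bases
\[
D=\diag(\mu_1,\mu_4)-C,\qquad C=Q^{-1}\diag(\mu_2,\mu_3)\,Q.
\]
In the projective coordinate where $e_1=\infty$ and $e_4=0$, the lines $D\ell'$ and $D\ell''$ are $D_{11}/D_{21}$ and $D_{12}/D_{22}$. Thus a map $\hat\psi$ satisfying \eqref{eq:four} exists exactly when
\begin{equation}\label{eq:cr}
D_{11}D_{22}=(1-y)D_{12}D_{21}\neq0.
\end{equation}
Put $\tau=C_{11}$. The trace and the determinant of $C$ give
\begin{equation}\label{eq:C}
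C_{22}=\mu_2+\mu_3-\tau,\qquad C_{12}C_{21}=(\tau-\mu_2)(\mu_3-\tau),
\end{equation}
and the equality in \eqref{eq:cr} becomes \eqref{eq:quad}.

\textit{Sufficiency.} Take a run and, for each $j$, a real root $\tau$. It differs from $\mu_2$ and $\mu_3$, where the left side of \eqref{eq:quad} is positive. Choose a real matrix $C$ with $C_{11}=\tau$ satisfying \eqref{eq:C}, and let the rows of $Q$ be its left eigenvectors for $\mu_2$ and $\mu_3$. Since $C_{12}C_{21}\ne0$, no entry of $Q$ vanishes. So the corresponding plane $P$ has the prescribed type. Also \eqref{eq:cr} holds, and we can choose $\hat\psi$ and $\psi=\hat\psi D$ satisfying \eqref{eq:four}.

In the bases above, $j'$ and $j''$ behave as ordinary coordinates. Take for $T$ and $\hat T$ the kernels of the resulting maps of $Y$ and $\hat Y$ to $\R^2$. Take for $X_i$ and $\hat X_i$ the spans of the successive two-term relations \eqref{eq:four}. These spaces have the prescribed types and satisfy the three inclusions.
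\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bif}]
Suppose that a distinguished block is a translate of $(-\sigma,-1,1,\sigma)$, $\sigma>1$. After a shift of $\tau$, equation \eqref{eq:quad} reads
\[
y\tau^2+2\sigma\tau+\sigma^2+1-y=0.
\]
Its discriminant is $4(y-1)(y-\sigma^2)$. So for $y>1$ it has a real root exactly when $y\ge\sigma^2$.

The set $S$ is a coordinate projection of the real solution set of a system of quadratic equations with integer coefficients. As in the proof of Theorem~\ref{th:univ}, there is a program that chooses an arbitrary $x\in S$ and leaves $2d$ quadruples, with $y=(2+x_i)^2$ and $y=(3-x_i)^2$ for $i=1,\dots,d$. Apply Lemmas~\ref{lem:read} and \ref{lem:band} to it.

Give the corresponding blocks the parameters $\sigma=2+s_i$ and $\sigma=3-s_i$. Centre a block with indices $l,\dots,l+3$ at $10l+15$, and put $\lambda_l=10l$ outside these blocks. The eigenvalues are then increasing and affine in $s$. The trajectory exists if and only if some $x\in S$ satisfies $x_i\ge s_i$ and $x_i\le s_i$ for all $i$, that is, if and only if $s\in S$.

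For the last assertion take a program that leaves one quadruple, with $y=9$. The discriminant of \eqref{eq:quad} depends continuously on the spectrum. It is positive for $\sigma=2$ and negative for $\sigma=4$, and keeps its sign near these spectra.
\end{proof}

\section{Conclusions}
For the full symmetric system on $SL(n,\R)$ the phase portrait is an order, does not depend on the eigenvalues, and can be read from two permutations in polynomial time. Among the Hessenberg subspaces of any split group, the first property holds only for Levi subalgebras. On band matrices the second fails, and so does the third unless $\mathrm P=\exists\R$. Moreover, unless $\mathrm{NP}=\exists\R$, connections cannot be characterized by the existence of a chain, a subword, a tableau or any other certificate checkable in polynomial time. By \eqref{eq:flag}, the same conclusions apply to intersections of opposite cells in real regular semisimple Hessenberg varieties.

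Our matrices have size $n^2$ and bandwidth $n$. We do not know whether universality holds for a fixed bandwidth, for instance for pentadiagonal matrices. Nor do we know the smallest size in which the portrait depends on the eigenvalues, or which homotopy types the spaces of connecting trajectories can have.

\end{document}
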